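\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Hyps}{Assumptions}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{Spontaneous leakage through capillary barriers\\ in heterogeneous porous media}
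\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the complete model of an incompressible immiscible two-phase flow in a medium made of finitely many rocks, with capillary pressures connected as monotone graphs. We prove that uniqueness of weak solutions fails in every dimension $d\ge2$. For arbitrary monotone Lipschitz mobilities, we build a medium of eight polygonal rocks and a piecewise constant equilibrium in which the oil is held strictly below the entry pressure of the barriers. We then show that the oil can start to leak at any prescribed time. There are no wells, no gravity and no boundary fluxes, and all these solutions satisfy the energy inequality. The leak starts at a point where the barriers pinch out; barriers of positive thickness do not leak.
\end{abstract}

\section{Presentation of the problem}

In a sedimentary basin, oil accumulates against fine-grained layers, which it cannot enter while the capillary pressure stays below their entry pressure. Darcy models describe this by letting the capillary pressure curve jump from one rock to the next \cite{vDMdN,BDvD,EEM}.

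Canc\`es, Gallou\"et and Porretta \cite{CGP} wrote the resulting transmission condition in terms of monotone graphs (see also \cite{BLS}). For a model without convection, they proved existence in any dimension and uniqueness of bounded flux solutions in dimension one. One-dimensional convection was added in \cite{C}. In the complete model, the saturation is coupled with a pressure equation. For two rocks, Canc\`es and Pierre \cite{CP} proved that this model has weak solutions, and a convergent scheme was given in \cite{BCH}. The uniqueness theorems for coupled models in \cite{Chen,CKLSZ} do not cover capillary barriers, and assume a Lipschitz bound on a pressure or a potential. To our knowledge, uniqueness for the complete model with capillary barriers has remained open.

The aim of this paper is to answer this question in the negative. We show in Theorem~\ref{main} that oil at rest behind a barrier, strictly below the entry pressure, can begin to cross it at an arbitrary time and at a positive rate, while dissipating energy. Since the state of rest is also a solution, weak--strong uniqueness fails as well.

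\begin{Hyps}[Geometrical assumptions]\label{geom}
The bounded domain $\Om\subset\R^d$ is divided into disjoint subdomains $\Om_1,\dots,\Om_N$. All these domains are connected Lipschitz polyhedra. We set $\Gamma_{i,j}=\partial\Om_i\cap\partial\Om_j$, and call it an interface if its $(d-1)$-dimensional measure is positive.
\end{Hyps}

\begin{Hyps}[Assumptions on the data]\label{data}\leavevmode
\begin{enumerate}
\item The mobilities $\eta_o,\eta_w$ are Lipschitz on $[0,1]$, $\eta_o$ is strictly increasing with $\eta_o(0)=0$, and $\eta_w$ is strictly decreasing with $\eta_w(1)=0$.
\item The rock $\Om_i$ has a constant porosity $\phi_i>0$, a constant permeability $K_i>0$, and a capillary pressure curve $\pi_i\in C^1([0,1])$ with $\pi_i'>0$ on $(0,1)$.
\end{enumerate}
\end{Hyps}

The graph $\tilde\pi_i$ of \cite{CGP} extends $\pi_i$ by $\tilde\pi_i(0)=(-\infty,\pi_i(0)]$ and $\tilde\pi_i(1)=[\pi_i(1),+\infty)$. Its inverse $S_i:\R\to[0,1]$ is continuous and nondecreasing. We often omit the index of the rock, except on $\pi_i$. The oil saturation $u$ and the phase pressures $p_o,p_w$ solve
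\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{\begin{array}{ll}
\phi_i\partial_tu-\nabla\cdot(K_i\eta_o(u)\nabla p_o)=0&\text{in }\Om_i\times(0,\infty),\\
-\phi_i\partial_tu-\nabla\cdot(K_i\eta_w(u)\nabla p_w)=0&\text{in }\Om_i\times(0,\infty),\\
p_c:=p_o-p_w\in\tilde\pi_i(u)&\text{in }\Om_i\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\Om.
\end{array}\right.
\end{equation}
The pressure and the normal flux of each phase are continuous across the interfaces, and both normal fluxes vanish on $\partial\Om$.

Let us describe the mechanism. Eight rocks meet at a point of the plane. Two of them are barriers, and they separate a high pressure compartment from a low pressure one. Suppose that oil crosses the thinner barrier, which we call the seal. The displaced fluid must then travel around the vertex. We choose the rocks on its path so that the water pressure \emph{drops} along a part of the seal, at a distance of order $\sqrt t$ from the vertex. There the capillary pressure exceeds the entry pressure, and the seal stays open. By parabolic scaling, this loop can start from zero size.

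The pressure drop is obtained in Section~\ref{linear} for a linear problem. It is akin to the classical fact that a passive resistor--capacitor network can have a gain larger than one \cite{Ep}. In Section~\ref{existence} we build solutions from approximate problems in which the seal has a small hole. In Section~\ref{persistence} we show that the seal then stays open for a time independent of the size of the hole, and we conclude in Section~\ref{nonunique}. The idea of seeking non-uniqueness at a point of scale invariance is familiar from the Navier--Stokes equations \cite{JS}, but no linear instability is used here.

\section{The notion of weak solution}\label{notion}

In this section we recall the formulation of \cite{CP}, written for $N$ rocks, and we introduce the equilibria to be studied. Set $M=\eta_o+\eta_w$, $\lambda=\eta_o\eta_w/M$, and
\[
\varphi_i(s)=\int_0^s\lambda\,\pi_i',\qquad \xi_i(s)=\int_0^s\sqrt\lambda\,\pi_i',\qquad Z_i(p)=\int_0^p\frac{\eta_o}{M}(S_i(q))\,dq .
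\]
The global pressure \cite{CJ} is $P=p_w+Z_i(p_c)$ in $\Om_i$. If $p_o,p_w\in H^1(\Om_i)$ and $u=S_i(p_c)$, the chain rule shows that the fluxes $-K\eta_o\nabla p_o$ and $-K\eta_w\nabla p_w$ are equal to
\begin{equation}\label{fluxes}
F_o=-K_i\big(\eta_o(u)\nabla P+\nabla\varphi_i(u)\big),\qquad F_w=-K_i\big(\eta_w(u)\nabla P-\nabla\varphi_i(u)\big),
\end{equation}
and that
\begin{equation}\label{dissid}
\eta_o|\nabla p_o|^2+\eta_w|\nabla p_w|^2=M|\nabla P|^2+|\nabla\xi_i(u)|^2 .
\end{equation}
The capillary energy and its dissipation are
\[
\Ff(u)=\sum_i\int_{\Om_i}\phi_i\int_0^u\pi_i(s)\,ds\,dx,\qquad \mathcal D=\sum_i\int_{\Om_i}K_i\big(M(u)|\nabla P|^2+|\nabla\xi_i(u)|^2\big).
\]
We write $u_i,P_i$ for the restrictions to $\Om_i$ and for their traces. The trace of $u_i$ is defined through that of $\varphi_i(u_i)$.

\begin{Def}[Weak solution to the problem \eqref{P}]\label{weak}
A pair $(u,P)$ is a weak solution if:
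\begin{enumerate}
\item $0\le u\le1$, and $u$ is weakly continuous from $[0,\infty)$ to $L^2(\Om)$;
\item $\varphi_i(u_i)$ and $P_i$ belong to $L^2(0,T;H^1(\Om_i))$ for all $i$ and $T$;
\item for every interface, at almost every point of $\Gamma_{i,j}\times(0,\infty)$ there is $p\in\tilde\pi_i(u_i)\cap\tilde\pi_j(u_j)$ such that $P_i-Z_i(p)=P_j-Z_j(p)$;
\item with $m=\phi(u-u_0)$ and the fluxes \eqref{fluxes}, for all $t\ge0$ and all Lipschitz $\psi_o,\psi_w$,
\begin{equation}\label{wf}
\int_\Om m\,(\psi_o-\psi_w)\Big|_{t}=\int_0^t\!\!\int_\Om\Big(m\,\partial_t(\psi_o-\psi_w)+F_o\cdot\nabla\psi_o+F_w\cdot\nabla\psi_w\Big).
\end{equation}
\end{enumerate}
It is called dissipative if moreover $\xi_i(u_i)\in L^2(0,T;H^1(\Om_i))$ and $\Ff(u(T))+\int_0^T\mathcal D\le\Ff(u_0)$ for all $i$ and $T$.
\end{Def}

\begin{Def}[Trapped state]
A trapped state is a saturation $\bar u$ which vanishes in some rocks, called barriers, and equals a constant $\bar u_i\in(0,1)$ in each other rock. The pressures $\bar p_i=\pi_i(\bar u_i)$ of these other rocks must agree whenever two of them share an interface, and must be strictly smaller than the entry pressure $\pi_j(0)$ of every barrier.
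\end{Def}

A trapped state is a stationary dissipative solution with zero fluxes: take $P=0$ in the barriers and $P=Z_i(\bar p_i)$ elsewhere. If the barriers have positive thickness, as is always the case when $d=1$, nothing else can happen.

\begin{prop}[Thick barriers do not leak]\label{thick}
Let $\bar u$ be a trapped state such that rocks with different values of $\bar p_i$ have disjoint closures. Then every dissipative solution with $u_0=\bar u$ satisfies $u\equiv\bar u$.
\end{prop}

\begin{proof}
There is a Lipschitz function $\zeta\le\max_i\bar p_i$ equal to $\bar p_i$ in each rock that is not a barrier. The quantity $E=\Ff(u)-\Ff(\bar u)-\int m\zeta$ is positive unless $u=\bar u$, and it controls the integral of $u$ over the barriers. Since $\lambda\le\eta_o\le Cu$ and $\nabla\zeta$ vanishes outside the barriers, $|\int F_o\cdot\nabla\zeta|\le C\sqrt{\mathcal DE}$. The energy inequality and \eqref{wf} with $(\psi_o,\psi_w)=(\zeta,0)$ give $E(t)\le C\int_0^tE$, so $E=0$.
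\end{proof}

\section{An overshoot result for a linear problem}\label{linear}

From now on $d=2$, with polar coordinates $(r,\theta)$ and discs $B_r$ centred at the origin. In this section we study the linear problem that will describe the flow when the seal is open.

Let $\theta_0<\dots<\theta_8=\theta_0+2\pi$, with $\theta_2=0$. Set $\Si_i=\{\theta_{i-1}<\theta<\theta_i\}$ and $\Gamma_i=\{\theta=\theta_i\}$. Unions of adjacent sectors are understood to include their common rays. With $\Theta=\pi/12$ and small parameters $\beta\le\alpha$, $\eps$, $h$, the openings of the sectors and two piecewise constant functions $b,c$ are given by
\[
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\\hline
\theta_i-\theta_{i-1}&\alpha&\beta&\Theta-\alpha-\beta&\beta&\beta&h&h&\text{the rest}\\
b_i&1&1&1&\eps&\eps&\eps&\eps^2&\eps^2\\
c_i&1&0&1&1&0&\eps^2/h&0&0
\end{array}
\]
Here $b$ is the conductivity for water and $c$ is the storage capacity. The barriers will be $\Si_2$ and the seal $\Si_7$. Oil has a conductivity $a>0$ in $G=\Si_3\cup\Si_4\cup\Si_5$. The rocks $\Si_6,\Si_8,\Si_1$ will conduct oil so well that, once the seal is open, their oil pressure can be taken equal to zero.

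Accordingly, a \emph{pair} $\Psi=(v,w)$, also written $(\Psi_o,\Psi_w)$, consists of $w\in H^1_{loc}(\R^2)$ and of a function $v$ which is $H^1$ on bounded parts of $G$, has zero trace on $\Gamma_5$, and is extended by zero outside $G$. We set
\[
[\Psi]=v-w,\qquad e(\Psi)=a\one_G|\nabla v|^2+b|\nabla w|^2,\qquad \|\Psi\|_\gamma^2=\int\jx^{2\gamma}\big(e(\Psi)+c[\Psi]^2\big),
\]
where $\jx^2=1+|x|^2$. Let $\Vv_\gamma$ be the space of pairs with finite norm, $\fa$ the bilinear form associated with $\int e(\Psi)$, and $H=L^2(c\,dx)$. If $\mathcal O$ is $B_1$ or an annulus $B_{2^{j+1}}\setminus B_{2^j}$, $j\ge0$, the Poincar\'e inequality, applied first to $v$ and then to $w$, gives
\begin{equation}\label{hardy}
\int_{\mathcal O}\frac{v^2+w^2}{\jx^2}\le C\int_{\mathcal O}\big(e(\Psi)+\one_{\Si_3}[\Psi]^2\big).
\end{equation}
\emph{Throughout this section, constants do not depend on $h$.} By \eqref{hardy}, $\Vv_\gamma$ is a Hilbert space in which pairs with bounded support are dense. The Sobolev inequality on each $\mathcal O$ also gives
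\begin{equation}\label{sob}
\|\Psi_w\|_{L^{2/\gamma}(\R^2)}\le C\|\Psi\|_\gamma\qquad(0<\gamma<1).
\end{equation}

If $\rho\in H$ is of the form $[\Psi]$ with $\Psi\in\Vv_0$, let $\Rr\rho$ be the unique such $\Psi$ minimizing $\fa(\Psi,\Psi)$. The form $\rho\mapsto\fa(\Rr\rho,\Rr\rho)$ is densely defined in $H$. It is closed, because its domain is a quotient of $\Vv_0$ (this is a special case of the construction in \cite{AtE}). The associated nonnegative self-adjoint operator $\Aa$ satisfies
\begin{equation}\label{op}
\fa(\Rr\rho,\Psi)=(\Aa\rho,[\Psi])_H\qquad\text{for }\rho\in D(\Aa),\ \Psi\in\Vv_0 .
\end{equation}

Take $0\le\chi_*\in C_c^\infty(0,\infty)$ with $\int\chi_*r\,dr=1$, and set
\[
\chi=\eps^{-2}\chi_*(r)\one_{\Si_6},\qquad \rho(t)=e^{-t\Aa}\chi,\qquad k(t)=-\lim_{j\to\infty}\int_{\Si_1}z_j\,\rho(t),
\]
where $z_j=\min(1,(2-\log r/\log j)^+)$. We will see that the limit exists. Note that $\int c\chi=1$. By symmetry of the semigroup, $k(t)$ is an average, next to the seal, of the capillary pressure issued from the datum $-\one_{\Si_1}\le0$. A maximum principle would give $k\le0$.

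\begin{thm}[Overshoot of the capillary pressure]\label{overshoot}
There exist $\alpha,\beta,a,\eps,\delta>0$, a function $\chi_*$, and a sequence of values $h\to0$ along which $k(1)\ge6\delta$.
\end{thm}

The rest of the section is devoted to the proof. We set $\|\rho\|_*=\|\Aa\rho\|_H+\|\Rr\rho\|_\gamma$, where $\gamma$ is given by the following lemma.

\begin{lem}\label{adj}
There is $\gamma\in(0,1)$, independent of $h$, such that $\rho$ and $\Phi=\Rr\rho$ satisfy
\[
\int_0^T\|\rho(t)\|_*^2\,dt\le Ce^T\quad\text{for all }T,\qquad\quad \int_0^\infty\!\!\int_{\Si_7}|\nabla\Phi_w|^2\le Ch .
\]
\end{lem}

\begin{proof}
Multiply $-\eps^{-2}\chi_*(r)$ by an angular cut-off equal to $1$ on $\Si_6$ and vanishing on $\Si_1\cup\dots\cup\Si_4$. This gives $w$ with $[(0,w)]=\chi$ in $H$ and $\|(0,w)\|_0\le C$. Thus $\chi$ is bounded in the form domain, and $\int_0^\infty\|\Aa\rho\|_H^2\le C$ by the spectral theorem.

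Let $\omega=\min(\jx,j)^{2\gamma}$, so that $|\nabla\omega|\le2\gamma\omega/\jx$. Taking $\Psi=\omega\Phi$ in \eqref{op} and using \eqref{hardy}, we get
\[
\frac12\frac d{dt}\int c\,\omega\rho^2+\int\omega\,e(\Phi)\le C\gamma\int\omega\big(e(\Phi)+c\rho^2\big).
\]
We choose $C\gamma\le1/2$, apply Gronwall's lemma and let $j\to\infty$. This proves the first estimate.

The coefficients are invariant under dilations, so the datum $\chi(\sigma\,\cdot)$ produces $\Phi(\sigma x,\sigma^2t)$. Differentiating at $\sigma=1$ in the sense of distributions gives
\[
r\partial_r\Phi+2t\partial_t\Phi=\Rr e^{-t\Aa}(r\partial_r\chi).
\]
By the spectral theorem, $\int_0^\infty\!\int e(\cdot)\le C$ both for the right-hand side and for $t\partial_t\Phi$. Hence $\int_0^\infty\!\int|\nabla(r\partial_r\Phi_w)|^2\le C$, and the same bound holds for $\nabla\Phi_w$. Now $\Phi_w$ is harmonic in $\Si_7\cup\Si_8$, which is a strip in the conformal variables $(\log r,\theta)$. In these variables, all first and second derivatives of $\Phi_w$ are therefore bounded in $L^2$ of space and time. We apply the trace inequality to the first derivatives on each line $\theta=\text{const}$, and integrate over $\theta\in(\theta_6,\theta_7)$.
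\end{proof}

We need to give a meaning to $\int_{\Si_1}z\,\Aa\rho$ for functions $z$ that do not decay. Set
\[
\|z\|_X=\|\nabla z\|_{L^2(\Si_1)}+\|z\|_{L^2(\Si_1\cap B_1)} .
\]
Comparing the means of $z$ on consecutive annuli shows that $\|\jx^{-1-\gamma}z\|_{L^2(\Si_1)}\le C\|z\|_X$. Fix $\psi_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Extend $(1-\psi_0)z$ by even reflection across $\Gamma_0$ and $\Gamma_1$, followed by a fixed angular cut-off. We obtain a function $\hat z$ vanishing outside $\Si_8\cup\Si_1\cup\Si_2$, with $\|\jx^{-\gamma}\nabla\hat z\|_{L^2}\le C\|z\|_X$. Therefore
\begin{equation}\label{Bdef}
\Bb(z,\rho):=\int_{\Si_1}\psi_0z\,\Aa\rho-\int b\,\nabla\hat z\cdot\nabla(\Rr\rho)_w\qquad\text{satisfies}\qquad|\Bb(z,\rho)|\le C\|z\|_X\|\rho\|_* .
\end{equation}
If $z$ has bounded support, \eqref{op} with $\Psi=(0,-\hat z)$ gives $\Bb(z,\rho)=\int_{\Si_1}z\,\Aa\rho$. Since $\|z_j-1\|_X\to0$ and $\chi=0$ on $\Si_1$, the limit defining $k$ exists, and
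\begin{equation}\label{kB}
k(t)=\int_0^t\Bb(1,\rho(s))\,ds,\qquad \Big|\int_{\Si_1}z_j\rho(t)\Big|\le C\sqrt t\,e^{t/2}.
\end{equation}
Dilating the $z_j$ by a fixed factor does not change this limit. Hence
\begin{equation}\label{dil}
\text{replacing $\chi_*$ by $\sigma^2\chi_*(\sigma\,\cdot)$ replaces $k(t)$ by $k(\sigma^2t)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{overshoot}]
\emph{Step 1: Laplace transform.} Let $(V_j,W_j)$ be the minimizer of $\fa(\Psi,\Psi)+\|[\Psi]+z_j\one_{\Si_1}\|_H^2$ on $\Vv_0$, so that $V_j-W_j=-(1+\Aa)^{-1}(z_j\one_{\Si_1})$ in $H$. Truncating both components to $[0,1]$ does not increase the functional, hence $0\le V_j,W_j\le1$. Testing the Euler equation with $\psi^2(V_j,W_j)$, for a cut-off $\psi$, bounds $e(V_j,W_j)$ in $L^1_{loc}$, uniformly in $j$, $\eps$ and $h$. A subsequence thus converges weakly to a pair $(V,W)$ with the same bounds, such that
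\begin{equation}\label{ell}
\fa((V,W),\Psi)+\int c\,(V-W+\one_{\Si_1})[\Psi]=0
\end{equation}
for all pairs $\Psi$ with bounded support. By \eqref{kB} and the symmetry of the resolvent, $\int_0^\infty e^{-t}k\,dt=-\int c\chi W$. We use this identity also for the dilated function in \eqref{dil}, with $\sigma=1/2$, and obtain
\begin{equation}\label{Q}
4\int_0^\infty(e^{-t}-e^{-4t})k(t)\,dt=\frac1h\int_{\Si_6}\chi_*(r)\big(W(2x)-4W(x)\big)\,dx=:Q(\eps,h).
\end{equation}
We will choose $\alpha,\beta,a,\chi_*$ so that $\liminf_{(\eps,h)\to0}Q>0$.

\emph{Step 2: the limit $(\eps,h)\to0$.} Let $G'=\Si_1\cup\Si_2\cup\Si_3$ and $\psi\in C_c^\infty(\R^2\setminus\overline{G'})$. On the support of $\psi$ we have $b\le\eps$, and $V$ is bounded in $H^1$. Taking $\Psi=(0,\psi^2(W-V))$ in \eqref{ell} gives
\begin{equation}\label{small}
\int\psi^2\big(b|\nabla W|^2+c(V-W)^2\big)\le C_\psi\,\eps .
\end{equation}
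So any sequence $(\eps,h)\to0$ has a subsequence along which $V$ converges in $G$, and $W$ converges in $G'$ and in $\Si_4\cup\Si_5$, locally weakly in $H^1$. The limits, still denoted by $V,W$, take values in $[0,1]$, agree in $\Si_4$, and solve
\begin{align}
\Delta W&=c\,(W-V-\one_{\Si_1})\ \text{ in }G',&&\partial_\theta W=0\text{ on }\Gamma_0\cup\Gamma_3,\label{l1}\\
a\Delta V&=\one_{\Si_3}(V-W)\ \text{ in }G,&&\partial_\theta V=0\text{ on }\Gamma_2,\quad V=0\text{ on }\Gamma_5,\label{l2}\\
\Delta W&=0\ \text{ in }\Si_5,&&W=V\text{ on }\Gamma_4,\quad\partial_\theta W=0\text{ on }\Gamma_5 .\label{l3}
\end{align}
Indeed, \eqref{l1} and \eqref{l2} follow from \eqref{ell}, because $b\nabla W$ and $c(V-W)$ tend to zero in $L^1$ on bounded parts of $\R^2\setminus G'$. For \eqref{l3}, which is understood away from the origin, take $\Psi=(0,\psi/\eps)$ with $\psi$ vanishing on $\Si_4$. By \eqref{small}, the contribution of $\Si_6$ is $O(\sqrt h+\eps)$, and that of $\Si_7\cup\Si_8$ is $O(\sqrt\eps)$. Since $\nabla W$ is bounded in $L^2(\Si_5\cup\Si_6)$ on compact sets avoiding the origin, we also have
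\begin{equation}\label{Qlim}
Q(\eps,h)\to\int_0^\infty\chi_*(r)\big(W(2r,\theta_5)-4W(r,\theta_5)\big)\,r\,dr .
\end{equation}

\emph{Step 3: expansion at the vertex.} We use two facts about a bounded function $q$ on $\{r<1\}$.
\begin{enumerate}
\item[(i)] In a sector of opening at most $\pi/12$, suppose that $\partial_\theta q=0$ on one side, $q=O(r^s)$ on the other, and $\Delta q=O(r^{s-2})$, where $2\le s\le9/2$. Then $q=O(r^s)$. To see this, compare $\pm q$ with $Cr^s\cos5\theta'+\iota\log(1/r)$, where $\theta'$ is the angle from the Neumann side, and let $\iota\to0$.
\item[(ii)] In $G'$, suppose that $q$ has zero Neumann data and $\Delta q=O(r)$. Then $q=q(0)+O(r^{5/2})$. Indeed, even reflections extend $q$ to a disc, where the pointwise Schauder estimate approximates it to this order by a harmonic polynomial of degree at most two. This polynomial is invariant under the rotation of angle $\pi/6$, so it is constant.
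\end{enumerate}
All remainders below are uniform over the solutions of \eqref{l1}--\eqref{l3} with values in $[0,1]$.

Equation \eqref{l1} reads $W-\Delta W=\one_{\Si_1}+\one_{\Si_2}W+\one_{\Si_3}V$. After extension from $G'$ to the plane by even reflections, $W$ is the convolution of the right-hand side with the Bessel kernel, which is radial, positive and of mass one. So $W$ is Lipschitz in $G'$, and
\begin{equation}\label{w0}
w_0:=W(0)\ge\alpha/\Theta .
\end{equation}
Define functions $w_2,v_2,v_4$ of $\theta$ by the uniquely solvable problems
\begin{align*}
w_2''+4w_2&=c\,(w_0-\one_{\Si_1}),&&w_2'(\theta_0)=w_2'(\theta_3)=0,\\
a(v_2''+4v_2)&=-w_0\one_{\Si_3},&&v_2'(0)=v_2(\theta_5)=0,\\
a(v_4''+16v_4)&=(v_2-w_2)\one_{\Si_3},&&v_4'(0)=v_4(\theta_5)=0 .
\end{align*}
By (i), $V=O(r^2)$. Then (ii) gives $W=w_0+r^2w_2+O(r^{5/2})$ in $G'$. Two more applications of (i) give $V=r^2v_2+O(r^4)$, and then $V=r^2v_2+r^4v_4+O(r^{9/2})$. Finally, (i) in $\Si_5$ gives
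\[
W(r,\theta_5)=\frac{v_2(\theta_4)}{\cos2\beta}\,r^2+\frac{v_4(\theta_4)}{\cos4\beta}\,r^4+O(r^{9/2}),
\]
so that
\begin{equation}\label{quartic}
W(2r,\theta_5)-4W(r,\theta_5)=\frac{12\,v_4(\theta_4)}{\cos4\beta}\,r^4+O(r^{9/2}).
\end{equation}

\emph{Step 4: choice of the parameters.} Solving the equation for $v_4$, we find
\[
v_4(\theta_4)=\frac{\sin4\beta}{4a\cos4\theta_5}\int_0^{\theta_3}(w_2-v_2)\cos4\theta\,d\theta .
\]
Uniformly in $w_0\in[0,1]$, we have $v_2=O(1/a)$ and, on $(0,\theta_3)$,
\[
w_2(\theta)=\frac{w_0}4-\frac{\sin2\alpha}{4\sin2\Theta}\cos2(\theta_3-\theta)+O(\beta).
\]
By \eqref{w0}, the last integral is therefore at least $\frac\alpha4(\Lambda_0+O(\alpha))+O(\beta+1/a)$, where
\[
\Lambda_0=\int_0^\Theta\Big(\frac1\Theta-\frac{2\cos2(\Theta-\theta)}{\sin2\Theta}\Big)\cos4\theta\,d\theta=\frac{3\sqrt3}{2\pi}-\frac{2\sqrt3-1}3>0 .
\]
(The sign can be seen directly: both factors decrease, and the first has mean zero.) We fix $\alpha$ small, then $\beta$ small and $a$ large, so that $v_4(\theta_4)$ has a positive lower bound. We take $\chi_*$ supported close enough to zero. Then \eqref{Qlim} and \eqref{quartic} give $\liminf Q>0$.

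Fix $\eps$ such that $\liminf_{h\to0}Q(\eps,h)>0$. By \eqref{Bdef}, \eqref{kB} and Lemma~\ref{adj}, the functions $k$ are bounded in $H^1(0,T)$ for every $T$, and by $C\sqrt t\,e^{t/2}$. They converge locally uniformly along a sequence $h\to0$, and by \eqref{Q} the limit is positive at some time $t_*>0$. The dilation \eqref{dil} moves this time to $1$.
\end{proof}

\section{Existence of a weak solution}\label{existence}

In this section we define the medium and construct a weak solution by approximation. The quantities $\alpha,\beta,a,\eps,\delta,\chi_*$ are now fixed, and $\operatorname{supp}\chi_*\subset[r_1,r_2]$ with $r_1>0$. Two parameters remain: a small $h$ taken from the sequence of Theorem~\ref{overshoot}, and an integer $n$, large depending on $h$. We set
\[
L=\log(1/h),\qquad R=h^{-2},\qquad\Om=(-1,1)^2,\qquad\Om_i=\Om\cap\Si_i,\qquad\bar p=-\one_{\Si_8\cup\Si_1}.
\]

\emph{The rocks $i\ne2,7$.} Let $a_1=a_8=L^2$, $a_3=a_4=a_5=a$ and $a_6=n$. Since $\eta_o/\eta_w$ maps $(0,1)$ onto $(0,\infty)$, we can define $K_i$ and $\bar u_i\in(0,1)$ by
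\[
K_i\eta_o(\bar u_i)=a_i,\qquad K_i\eta_w(\bar u_i)=b_i .
\]
Note that $K_i\le(a_i+b_i)/\min M$. We take $\pi_i$ affine, with $\pi_i(\bar u_i)=\bar p|_{\Si_i}$. Its slope $\pi_i'$ is chosen so large that $[-n,n]\subset\pi_i([0,1])$ and
\begin{equation}\label{flat}
|K_i\eta_o(S_i(p))-a_i|+|K_i\eta_w(S_i(p))-b_i|\le1/n\qquad\text{for }|p|\le n .
\end{equation}
We set $\phi_i=\tilde c_i\pi_i'$, where $\tilde c_5=\tilde c_8=1/n$ and $\tilde c_i=c_i$ otherwise.

\emph{The barriers $i=2,7$.} We set $\bar u_i=0$ and $K_i=b_i/\eta_w(0)$. We take $\phi_2=1$ and $\pi_2(s)=n(s+1/2)$. In the seal, $\phi_7=h$, and $\pi_7$ is any smooth function with $\pi_7'>0$ and
\[
\pi_7(0)=\delta,\qquad\pi_7(1/4)=2\delta,\qquad\pi_7(1/2)=n .
\]
Then $\bar u$ is a trapped state. The porosities will be brought below $1$ in Section~\ref{nonunique}.

For $0<\tau\le1/n$, the approximate problem is
\begin{equation}\label{Pt}\tag{$\mathcal P_\tau$}
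\partial_tm=\nabla\cdot(\mu_o\nabla p_o)=-\nabla\cdot(\mu_w\nabla p_w),\qquad m(0)=0,
\end{equation}
with no flux on $\partial\Om$, where $p_c=p_o-p_w$, $u=S_i(p_c)$ in $\Om_i$, and
\[
m=\phi(u-\bar u)+\tau(p_c-\bar p),\qquad\mu_o=K\eta_o(u)+\tau+\one_{\Si_7\cap B_{R\sqrt\tau}},\qquad\mu_w=K\eta_w(u)+\tau .
\]
The last term in $\mu_o$ is the hole in the seal. We set $\fd=\mu_o|\nabla p_o|^2+\mu_w|\nabla p_w|^2$ and
\[
D(t)=\int_\Om\fd,\qquad\Ee(t)=\sum_i\int_{\Om_i}\Big(\phi_i\int_{\bar u}^u(\pi_i(s)-\bar p)\,ds+\frac\tau2(p_c-\bar p)^2\Big).
\]
An \emph{approximate solution} consists of $p_o,p_w\in L^2_{loc}([0,\infty);H^1(\Om))$ such that $m$ is weakly continuous in $L^2(\Om)$, \eqref{wf} holds with $F_o=-\mu_o\nabla p_o$ and $F_w=-\mu_w\nabla p_w$, and
\begin{equation}\label{ei}
\Ee(t)+\int_0^tD\le-\int_\Om\bar p\,m(t)\qquad\text{for all }t\ge0 .
\end{equation}
Since $m$ determines $p_c$, the energy $\Ee$ is defined at every time. It is a convex function of $m$.

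\begin{thm}[Existence and convergence of approximate solutions]\label{conv}
For each $\tau$ there is an approximate solution. As $\tau\to0$, a subsequence converges to a dissipative solution $(u,P)$ of \eqref{P} with $u_0=\bar u$. Along this subsequence, $m(t)\rightharpoonup\phi(u(t)-\bar u)$ in $L^2(\Om)$ for every $t$.
\end{thm}

\begin{proof}
The compactness arguments are in the spirit of \cite{AL,CGP,CP}. Constants may depend on the medium in this proof. The right-hand side of \eqref{ei} is at most $C+C\sqrt{\tau\Ee}$, so \eqref{ei} bounds $\Ee(t)+\int_0^tD$ uniformly in $t$ and $\tau$.

\emph{Existence.} We use Galerkin's method, with the projection $\Pi_j$ on the first $j$ Neumann eigenfunctions, $p_c(0)=\Pi_j\bar p$ and $\int p_w=0$. The equation $\nabla\cdot(F_o+F_w)=0$ determines $p_w$ as a continuous function of $p_c$. The map $p_c\mapsto\Pi_jm$ is the gradient of a strongly convex function, hence a homeomorphism, and Peano's theorem gives a solution. The Legendre transform of that convex function, evaluated at $\Pi_jm$, is $\Ee+\int\bar pm$. Its time derivative is $-D$, so the solution is global.

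The pressures are bounded in $L^2(0,T;H^1)$, $m$ in $L^\infty(0,T;L^2)$, and $\partial_t\Pi_jm$ in $L^2(0,T;(H^1)')$. Along a subsequence, the pressures converge weakly, and $m^j$ converges strongly in $C([0,T];(H^1)')$. If $p_c$ is the weak limit of $p_c^j$ and $m$ is computed from it, then
\[
\tau\iint|p_c^j-p_c|^2\le\iint(m^j-m)(p_c^j-p_c)\to0 .
\]
We can thus pass to the limit in the equations, and \eqref{ei} follows by lower semicontinuity.

\emph{Convergence.} We index the approximate solutions by $\tau$. By \eqref{dissid}, $\nabla P^\tau$ and $\nabla\xi_i(u^\tau)$ are bounded in $L^2(\Om_i\times(0,\infty))$. As above, a subsequence of $m^\tau$ converges in $C([0,T];(H^1)')$, and weakly in $L^2$ at each time. Moreover $m^\tau-\phi(u^\tau-\bar u)=O(\sqrt\tau)$ in $L^2$, uniformly in time. Writing the limit as $\phi(u-\bar u)$, we get
\[
\iint\psi\,(u^\tau-u)\big(\xi_i(u^\tau)-\xi_i(u)\big)\to0\qquad\text{for }\psi\in C_c^\infty(\Om_i).
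\]
As $\xi_i$ is strictly increasing, $u^\tau\to u$ almost everywhere along a subsequence. The inequality $\|q\|_{L^2(\partial\Om_i)}^2\le C\|q\|_{L^2}\|q\|_{H^1}$, applied to $q=\xi_i(u^\tau)-\xi_i(u)$, gives the same for the traces.

On an interface, $(u_i^\tau,u_j^\tau,P_i^\tau-P_j^\tau)$ belongs to the curve
\[
\big\{\big(S_i(p),S_j(p),Z_i(p)-Z_j(p)\big):p\in\R\big\}.
\]
This curve is compact, because its three coordinates are constant for $p$ near $+\infty$ and near $-\infty$. The jumps of $P^\tau$ are therefore bounded. After subtracting its spatial mean, a subsequence of $P^\tau$ converges weakly in each $L^2(0,T;H^1(\Om_i))$. At almost every point of the interface, the cluster values of $P_i^\tau-P_j^\tau$ lie in the section of the curve over $(u_i,u_j)$. This section is the interval $(Z_i-Z_j)(\tilde\pi_i(u_i)\cap\tilde\pi_j(u_j))$. The weak limit lies between the lower and upper limits, so it belongs to this interval. This is the third point of Definition~\ref{weak}.

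The additional fluxes due to $\tau$ and to the hole tend to zero in $L^1$, by the Cauchy--Schwarz inequality. We pass to the limit in \eqref{wf} using \eqref{fluxes}, and in \eqref{ei} using \eqref{dissid} and the convexity of $\Ff$.
\end{proof}

\section{A persistence result}\label{persistence}

We now show that the effect of the hole does not disappear with $\tau$. The capillary pressure next to the seal is measured by the continuous function
\[
Y(t)=\frac1t\int m(x,t)\,\chi\Big(\frac x{\sqrt t}\Big)\,dx .
\]

\begin{thm}[The seal stays open]\label{open}
If $h$ is small enough, there is $n$ such that every approximate solution satisfies $Y(t)>5\delta$ whenever $0<\tau\le t\le1/n$.
\end{thm}

The proof takes up the whole section. If $Y\ge5\delta$ up to some time, the oil pressures on both sides of the seal are nearly equal. The flow is then governed by the linear problem, which gives back a larger value of $Y$. \emph{In this section, $C$ does not depend on $h$, $n$, $\tau$ or $t$.} All statements hold for $h$ small enough and $n$ large enough depending on $h$.

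Let $m_0=\phi(u-\bar u)$, which is nonnegative in the barriers, and let $\Nn=\{|p_c|>n\}\setminus(\Si_2\cup\Si_7)$. The choice of the rocks gives
\begin{gather}
\Ee\ge\sum_{i\ne2,7}\int_{\Om_i}\frac{m_0^2}{2\tilde c_i}+\frac n2\int_{\Om_2}m_0+\delta\int_{\Om_7}m_0+\int_\Om\frac{(m-m_0)^2}{2\tau},\label{coer}\\
|\Nn\cap\Si_i|\le\frac{C\Ee}{n^2\tilde c_i}\le\frac{C\Ee}n\qquad(i\ne2,7).\label{bad}
\end{gather}
We write $\ell(t)=\sqrt{\max(t,\tau)}$.

\begin{lem}[Scale invariant energy estimate]\label{energy}
For all $t\ge0$, $\ \Ee(t)+\int_0^tD\le CL\,\ell(t)^2$.
\end{lem}

\begin{proof}
Let $y=|x|/\ell$ and $\vartheta=\min(1,(2-\log y/\log R)^+)$. Let $g_o,g_w$ be the continuous functions of $\theta$, affine on each sector, such that $g_o=1$ on $\Si_8\cup\Si_1$, $g_o=0$ on $\Si_3\cup\dots\cup\Si_6$, $g_w=1$ on $\Si_1$, and $g_w=0$ on $\Si_3\cup\dots\cup\Si_7$. Set
\[
\zeta_o=-(1-\vartheta)g_o,\qquad\zeta_w=\min(y,\vartheta)g_w,\qquad\zeta=\zeta_o-\zeta_w-\bar p .
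\]
From \eqref{ei}, \eqref{wf} with $(\zeta_o,\zeta_w)$, and Young's inequality,
\begin{equation}\label{rel}
\Ee(t)+\frac12\int_0^tD\le\int m\zeta\Big|_t-\int_0^t\!\!\int m\,\partial_t\zeta+\frac12\int_0^t\!\!\int\big(\mu_o|\nabla\zeta_o|^2+\mu_w|\nabla\zeta_w|^2\big).
\end{equation}
We have $|\zeta|+\ell^2|\partial_t\zeta|\le C$. The function $\zeta$ vanishes in $\Si_3\cup\dots\cup\Si_6$, equals $(1-y)^+$ in $\Si_1$, and vanishes for $y>R^2$ in $\Si_8$. It is nonpositive in the barriers, and $\partial_t\zeta\ge0$ in the seal. For $n\ge R^4$, \eqref{coer} and $\tau\le\ell^2$ therefore give
\[
\int m\zeta\le C\ell\sqrt\Ee,\qquad-\int m\,\partial_t\zeta\le C\frac{\sqrt\Ee}\ell+C\frac\Ee{n\ell^2}.
\]
Next, $|\nabla\zeta_o|\le C/(hR\ell)=Ch/\ell$ and $|\nabla\zeta_w|\le C/\ell$, while
\[
\int_{\Si_8\cup\Si_1}|\nabla\zeta_o|^2\le C/L,\qquad\int|\nabla\zeta_w|^2\le CL .
\]
We estimate the last space integral in \eqref{rel} piece by piece. The hole does not contribute, since $\zeta_o$ vanishes there, and the terms $\tau$ contribute at most $C$. By \eqref{flat} and \eqref{bad}, the rocks $1$ and $8$ contribute at most $CL+CL^2\Ee/(n\ell^2)$. In the barriers, water contributes at most $CL$, and oil at most
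\[
Ch^2\ell^{-2}\int_{\Om_2\cup\Om_7}u\le Ch\,\Ee/\ell^2 .
\]
The finite quantity $\Lambda=\sup_t\ell^{-2}(\Ee+\frac12\int_0^tD)$ thus satisfies $\Lambda\le CL+C\sqrt\Lambda+C(h+L^2/n)\Lambda$, which gives $\Lambda\le CL$.
\end{proof}

To avoid the degeneracy of the mobilities, we use the truncated pressures
\[
v=\max(p_o,p_w-n),\qquad w=\max(p_w,p_o-n),
\]
which belong to $H^1(\Om)$. In every rock, $\mu_w\ge1/C$ where $p_c\le n$, and $\mu_o\ge1/C$ where $p_c\ge n$. Outside the barriers, $\mu_o\ge1/C$ as soon as $p_c\ge-n$. Hence
\begin{equation}\label{grad}
|\nabla w|^2\le C\fd\ \text{ in }\Om,\qquad|\nabla v|^2\le C\fd\ \text{ outside the barriers and in the hole.}
\end{equation}
Since $v-w$ is the truncation of $p_c$ to $[-n,n]$, we also have, for $i\ne2,7$,
\begin{equation}\label{const}
\tilde c_i|v-w-\bar p|\le|m_0|\ \text{ in }\Om_i,\qquad\tilde c_i(v-w-\bar p)=m_0\ \text{ in }\Om_i\setminus\Nn .
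\end{equation}
Let $J(t)$ be the mean of $v$ on $\Si_8\cap B_{r_2\ell(t)}$ minus its mean on $\Si_6\cap B_{r_2\ell(t)}$.

\begin{lem}[Pressure jump across the seal]\label{gate}
For almost every $t\le1/n$, $J^2\le C(D+L)$. If moreover $D(t)\le h^{-1/2}$, and either $t\le\tau$ or $Y(t)\ge5\delta$, then $J^2\le CL^{-3/2}D$.
\end{lem}

\begin{proof}
We dilate space so that $\ell(t)=1$. Then $D$ is unchanged, and $\Ee\le CL$. All means are taken in $B_{r_2}$. By \eqref{grad} and integration along circles, each of the following differences of means is at most $C\sqrt D$: that of $v$ between $\Si_8$ and $\Si_1$, of $w$ between $\Si_1$ and $\Si_3$, and of $v$ between $\Si_3$ and $\Si_6$. By \eqref{const} and \eqref{coer}, the means of $v-w$ on $\Si_1$ and $\Si_3$ are $O(\sqrt L)$. This proves the first bound.

For the second, consider the arcs $\{r\}\times[\theta_5,\theta_7]$ with $r\in[r_1,r_2]$. The pressures are absolutely continuous on almost all of them. The function $\fd_*(r)=\int_{\theta_5}^{\theta_7}\fd\,d\theta$ satisfies $\int_{r_1}^{r_2}\fd_*\le CD$. We claim that there is a set $I\subset[r_1,r_2]$ such that
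\begin{equation}\label{arcs}
|I|\ge\frac1{CL},\qquad|v(r,\theta_7)-v(r,\theta_6)|^2\le Ch\,\fd_*(r)\quad\text{for }r\in I .
\end{equation}
If $t\le\tau$, the arcs cross the seal inside the hole, and \eqref{grad} proves the claim.

Otherwise, let $q=m/c_6$ in $\Si_6$. We have $\int c\chi q\ge5\delta$ and $\int c\chi=1$, while $\int_{\Si_6}cq^2\le CL$ by \eqref{coer}. Therefore
\[
\delta\le\int_{\{q>4\delta\}}c\chi q\le C\sqrt L\,\Big(\frac1h\big|\{q>4\delta\}\cap\operatorname{supp}\chi\big|\Big)^{1/2}.
\]
Where $q>4\delta$ we have $q\le(1+\tau/c_6)p_c$, so $p_c>3\delta$. Thus $p_c$ exceeds $3\delta$ somewhere on the arc, for a set of radii of measure at least $1/(CL)$. In $\Si_6\cup\Si_7$, both mobilities are at least $1/C$ where $2\delta\le p_c\le3\delta$. If $p_c$ also takes the value $2\delta$ on such an arc, the Cauchy--Schwarz inequality gives $\delta^2\le Ch\,\fd_*(r)$. These radii have measure at most $ChD\le C\sqrt h$, and we discard them. On the remaining arcs $p_c>2\delta$, hence $v=p_o$ and $\mu_o\ge1/C$. This proves \eqref{arcs}.

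We now average over $r\in I$. In $\Si_8\cap B_{r_2}$ and $\Si_6\cap B_{r_2}$ we use the Poincar\'e inequality and the trace embedding of $W^{1,8/5}$ in $L^4$. This gives
\[
|J|\le C\sqrt{hLD}+CL^{1/4}\|\nabla v\|_{L^{8/5}(\Si_8\cap B_{r_2})}+C_h\|\nabla v\|_{L^{8/5}(\Si_6\cap B_{r_2})},
\]
where $C_h$ depends on $h$ but not on $n$. By \eqref{flat}, \eqref{grad} and H\"older's inequality, the norm in $\Si_i$ is at most $C(a_i^{-1/2}+|\Nn|^{1/8})\sqrt D$. Since $a_8=L^2$, $a_6=n$ and $|\Nn|\le CL/n$, we obtain $|J|\le CL^{-3/4}\sqrt D$ for $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
Fix $h$ and suppose that the conclusion fails for all large $n$. For each $n$ we have some $\tau_n$, an approximate solution, and a first time $t_n\in[\tau_n,1/n]$ at which $Y(t_n)\le5\delta$. At every earlier time, either $t\le\tau_n$ or $Y(t)\ge5\delta$.

We rescale time by $t_n$ and space by $\sqrt{t_n}$, and index the rescaled functions by $n$. The equations are unchanged, the domains exhaust $\R^2$, and the time interval is $(0,1)$. The two lemmas hold with $\ell_n(t)^2=\max(t,\tau_n/t_n)\le1$. We may assume that $\ell_n$ converges uniformly to a function $\ell$. By adding a function of time to both pressures, we make the mean of $v_n$ on $\Si_6\cap B_1$ vanish. Subsequences are extracted without further mention.

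\emph{Step 1: the limit $n\to\infty$.} By \eqref{grad}, \eqref{const} and Lemma~\ref{energy}, we successively obtain bounds in $L^2(0,1;H^1)$, on bounded sets, for $v_n$ in $G\cup\Si_6$, for $w_n$ in $\R^2$, and for $v_n$ in $\Si_8\cup\Si_1$. Call the weak limits $v$, $w$ and $z$ respectively. The measure of $\Nn_n$ tends to zero, so \eqref{flat} gives $\nabla v=0$ in $\Si_6$, and
\begin{equation}\label{gz}
\int_0^t\|\nabla z\|_{L^2(\Si_8\cup\Si_1)}^2\le\frac CL\,\ell(t)^2 .
\end{equation}
Thus $v=0$ in $\Si_6$. Extending $v$ by zero, $(v,w)$ is a pair in the sense of Section~\ref{linear}, and $\iint e(v,w)\le CL$.

By \eqref{coer}, $m_n$ and $m_n(1)$ have weak limits $m$ and $m^1$ in $L^2$. They vanish in $\Si_2$, $\Si_5$ and $\Si_8$. Both $m^1$ and, for almost every $t$, $m(t)$ satisfy
\begin{equation}\label{mb}
\int_{\{c>0\}}\frac{m^2}c\le CL,\qquad0\le m\le h\ \text{ in }\Si_7,\qquad\int_{\Si_7}m\le CL .
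\end{equation}
From \eqref{const} and the choice of $t_n$,
\begin{equation}\label{mlim}
m=c\,\big(v-w+(1+z)\one_{\Si_1}\big)\ \text{ on }\{c>0\},\qquad\int m^1\chi\le5\delta .
\end{equation}

We turn to the fluxes. By \eqref{bad} and $K_6\le Cn$, we have $\sum_i(1+K_i)|\Nn_n\cap\Si_i|\to0$. So the fluxes restricted to $\Nn_n$ tend to zero in $L^1$. By \eqref{flat}, $F_w\rightharpoonup-b\nabla w$ outside the barriers, and $F_o\rightharpoonup-a\nabla v$ in $G$. In $\Si_2$ we have $u_n\to0$ in $L^1$, and $p_w=w_n$ where $u_n\le1/2$. Hence $F_o\to0$ and $F_w\rightharpoonup-b\nabla w$ there, locally in $L^1$. In $\Si_7$ we only use $|F_w|^2\le C\fd$: the weak limit of $F_w$ can be written $-b\nabla w+\mathbf f$, with $\int_0^1\!\int_{\Si_7}|\mathbf f|^2\le CL$.

In \eqref{wf}, we take $\psi_o,\psi_w$ with compact support in space, that of $\psi_o$ being contained in $\Si_2\cup G$. Such functions give a dense set of pairs $\Psi=(\psi_o\one_G,\psi_w)$ in $\Vv_\gamma$. By \eqref{sob} and \eqref{mb},
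\begin{equation}\label{seal}
\int_{\Si_7}m\,|\Psi_w|\le CLh^{\gamma/2}\|\Psi\|_\gamma ,
\end{equation}
and the same holds for $m^1$. Passing to the limit and using density, we get for all $\Psi\in H^1(0,1;\Vv_\gamma)$
\begin{equation}\label{wlim}
\int m^1[\Psi(1)]=\int_0^1\Big(\int m\,[\partial_t\Psi]-\fa((v,w),\Psi)+\int_{\Si_7}\mathbf f\cdot\nabla\Psi_w\Big)dt .
\end{equation}

\emph{Step 2: the pressure $z$ is small.} The set of times where $D_n>h^{-1/2}$ has measure at most $CL\sqrt h$. Let $J_n''$ be the restriction of $J_n$ to this set, and $J_n'=J_n-J_n''$. By Lemma~\ref{gate}, both are bounded in $L^2(0,1)$, and their weak limits satisfy
\[
\|J'\|_{L^2(0,1)}\le CL^{-1/4},\qquad\|J''\|_{L^1(0,1)}\le CLh^{1/4}.
\]
Since $v=0$ in $\Si_6$, $J'+J''$ is the mean of $z$ on $\Si_8\cap B_{r_2\ell(t)}$. Comparing means over dyadic radii, we obtain
\[
\|z(t)\|_X\le C|J'|+C|J''|+C(1+|\log\ell(t)|)\,\|\nabla z(t)\|_{L^2(\Si_8\cup\Si_1)} .
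\]
On the set $\{2^{-j-1}<\ell\le2^{-j}\}$, the square of the last term has integral at most $C(1+j)^24^{-j}/L$, by \eqref{gz}. Summing over $j$, we conclude that
\begin{equation}\label{zsmall}
\|z(t)\|_X\le q_1(t)+q_2(t),\qquad\|q_1\|_{L^1(0,1)}\le CLh^{1/4},\qquad\|q_2\|_{L^2(0,1)}\le CL^{-1/4}.
\end{equation}

\emph{Step 3: duality.} Let $\nu=L^{-2}$ and $\rho_\nu(t)=\nu^{-1}\int_t^{t+\nu}\rho$. By Lemma~\ref{adj}, the function $\|\rho_\nu\|_*$ is bounded by $C$ in $L^2(0,1)$ and by $CL$ in $L^\infty(0,1)$. Moreover
\[
\|\partial_t\Rr\rho_\nu\|_{L^2(0,1;\Vv_\gamma)}\le CL^2,\qquad\|\rho_\nu(0)-\chi\|_H\le\int_0^\nu\|\Aa\rho\|_H\le C/L .
\]
We take $\Psi(t)=\Rr\rho_\nu(1-t)$ in \eqref{wlim}, so that $[\partial_t\Psi]=\Aa\rho_\nu(1-t)$ on $\{c>0\}$. By \eqref{seal} and Lemma~\ref{adj}, the terms carried by $\Si_7$ are bounded by $CL^3h^{\gamma/2}+C\sqrt{Lh}$.

Fix a time and write $z^*=1+z$. Since $v-w=m$ in $\Si_3$, \eqref{hardy} gives $w/\jx\in L^2$. As $z^*=m+w$ in $\Si_1$, we also have $z^*/\jx\in L^2(\Si_1)$, and hence $\nabla\widehat{z^*}\in L^2$. By \eqref{mlim}, the pair $(v,w-\widehat{z^*})$ therefore belongs to $\Vv_0$, and its bracket equals $m/c-\psi_0z^*\one_{\Si_1}$ in $H$. Using it as a test pair in \eqref{op}, we find
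\[
\int_{\{c>0\}}m\,\Aa\rho_\nu(1-t)-\fa((v,w),\Psi)=\Bb\big(1+z(t),\rho_\nu(1-t)\big).
\]
Thus \eqref{wlim} yields
\[
\int_{\{c>0\}}m^1\rho_\nu(0)\ge\int_0^1\Bb(1,\rho_\nu)\,dt+\int_0^1\Bb\big(z(t),\rho_\nu(1-t)\big)\,dt-CL^3h^{\gamma/2}.
\]
By \eqref{mb} and \eqref{mlim}, the left-hand side is at most $5\delta+CL^{-1/2}$. By \eqref{kB}, the first term on the right is
\[
\frac1\nu\int_0^\nu\big(k(1+s)-k(s)\big)\,ds\ge k(1)-C\sqrt\nu\ge6\delta-C/L .
\]
By \eqref{Bdef} and \eqref{zsmall}, the second term is bounded in absolute value by $CL^{-1/4}+CL^2h^{1/4}$. Altogether,
\[
\delta\le CL^{-1/4}+CL^3h^{\gamma/4}.
\]
Since $L=\log(1/h)$, and $C,\gamma,\delta$ do not depend on $h$, this is false for $h$ small enough.
\end{proof}

\section{A non-uniqueness result}\label{nonunique}

We can now state and prove the main result.

\begin{thm}[Spontaneous leakage and non-uniqueness]\label{main}
Let $d\ge2$, and let $\eta_o,\eta_w$ be any mobilities as in Assumptions~\ref{data}. There exist a medium of eight rocks satisfying Assumptions~\ref{geom} and~\ref{data}, with $\phi_i<1$, $\pi_i\in C^\infty([0,1])$ and $\pi_i'>0$ on $[0,1]$, a trapped state $\bar u$, and a constant $\kappa>0$, with the following properties.

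The barriers $\Om_2$ and $\Om_7$ are the only rocks which share an interface with the compartment $\Om_8\cup\Om_1$. For every $t_0\ge0$, the problem \eqref{P} with $u_0=\bar u$ has a dissipative solution such that $u(t)=\bar u$ for $t\le t_0$ and, for all $t\ge t_0$,
\begin{equation}\label{leak}
\int_{\Om_8\cup\Om_1}\phi\,\big(u(t)-\bar u\big)\,dx\ \ge\ \Ff(\bar u)-\Ff(u(t))\ \ge\ \kappa\min(t-t_0,1).
\end{equation}
In particular, the datum $\bar u$ gives rise to a continuum of dissipative solutions with distinct saturations, besides the stationary one.
\end{thm}

\begin{proof}
Let first $d=2$ and $t_0=0$. Fix $h$ and $n$ as in Theorem~\ref{open}; constants may now depend on them. Let $(u,P)$ be the solution given by Theorem~\ref{conv}, and $m=\phi(u-\bar u)$. Letting $\tau\to0$ in Theorem~\ref{open} and in Lemma~\ref{energy}, we obtain, for $0<t\le1/n$,
\[
\int m(x,t)\,\chi(x/\sqrt t)\,dx\ge5\delta t,\qquad\|m(t)\|_{L^2(\Om_6)}\le C\sqrt t .
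\]
Choose $\tilde\chi\in C_c^\infty(\Si_6)$ so close to $\chi$ in $L^2$ that the first inequality holds for $\tilde\chi$, with $4\delta$ in place of $5\delta$. For fixed $t$, take $\psi_o(x)=\tilde\chi(x/\sqrt t)$ and $\psi_w=0$ in \eqref{wf}. Since $\|\nabla\psi_o\|_{L^2}\le C$ and $\|F_o\|_{L^2}^2\le C\mathcal D$,
\[
4\delta t\le\int_0^t\!\!\int F_o\cdot\nabla\psi_o\le C\Big(t\int_0^t\mathcal D\Big)^{1/2}.
\]
Hence there is $\kappa>0$ such that $\int_0^t\mathcal D\ge\kappa\min(t,1)$ for all $t\ge0$. The energy inequality gives the second inequality in \eqref{leak}. The first one follows from convexity, since $\Ff(u)\ge\Ff(\bar u)+\int\bar p\,m$ and $\bar p=-\one_{\Si_8\cup\Si_1}$.

For general $t_0$, we follow the stationary solution up to $t_0$, and then the above solution shifted in time. Dividing all the $\phi_i$ and $K_i$ by one large constant makes the porosities smaller than $1$. It changes $\kappa$, but not the solutions. Finally, for $d\ge3$ we take the product of the medium with $(0,1)^{d-2}$, and solutions that do not depend on the additional variables.
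\end{proof}

\begin{rmk}
By Proposition~\ref{thick}, the two compartments have to touch, and the restriction $d\ge2$ is necessary. The mobilities play no special role: they may be linear or quadratic, and they are the same in all rocks. On the other hand, the proof needs strong contrasts between the rocks and a small margin $\delta$ below the entry pressure of the seal. It does not decide whether uniqueness holds for two rocks separated by a smooth interface.
\end{rmk}

\end{document}
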